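\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hT}{\widehat T}
\begin{document}
\title{The Morera problem for holomorphic chains\\ in projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\small
\begin{description}
\item[R\'esum\'e.] Soit $\Gamma\subset\CP^n$ une sous-vari\'et\'e compacte
orient\'ee, de classe $C^2$ et de dimension $2p-1\geq3$, qui n'est pas
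suppos\'ee maximalement complexe. Ses tranches par les $(n-p+1)$-plans
g\'en\'eriques bordent des $1$-cha\^{\i}nes holomorphes si et seulement si
$\Gamma$ est la r\'eunion disjointe du bord d'une $p$-cha\^{\i}ne holomorphe
et d'un nombre fini d'ellipso\"{\i}des et d'espaces projectifs r\'eels.
\item[Abstract.] Let $\Gamma\subset\CP^n$ be a compact oriented $C^2$
submanifold of dimension $2p-1\geq3$, not assumed to be maximally complex.
We prove that its slices by generic $(n-p+1)$-planes bound holomorphic
$1$-chains if and only if $\Gamma$ is the disjoint union of the boundary of
a holomorphic $p$-chain and of finitely many ellipsoids and real projective
spaces. This solves the Morera problem for holomorphic chains in projective
space, and determines all counterexamples of the kind found by Henkin. There
are no exceptions in a projective variety without lines. For slices by
hypersurfaces of degree at least $2$, maximal complexity follows from a
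purely local hypothesis.
\end{description}
}

\section{Introduction}
Let $\Gamma$ be an oriented real submanifold of dimension $2p-1$ in a complex
manifold. It is \emph{maximally complex} at a point if its tangent space
there contains a complex subspace of dimension $p-1$. We say that $\Gamma$
\emph{bounds} if $[\Gamma]=dT$ for a \emph{holomorphic $p$-chain} $T$. This
means a locally finite integer combination of $p$-dimensional analytic subsets
of the complement of $\Gamma$, with locally finite mass up to $\Gamma$. From
now on $p\geq2$. A manifold which bounds is maximally complex, and Harvey and
Lawson proved the converse for compact $\Gamma$ in $\C^n$ \cite{HL}.

In $\CP^n$ a further condition is needed. Call \emph{plane} a projective
subspace of dimension $n-p+1$, and \emph{slice} the intersection of $\Gamma$
with a plane. A transverse slice is an oriented curve. Dolbeault and Henkin
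proved that a compact maximally complex $C^2$ manifold in $\CP^n$ bounds if
its slices by a non-empty open set of transverse planes bound holomorphic
$1$-chains \cite[Th\'eor\`eme II]{DH}; see also \cite{Dinh1}.

The \emph{Morera problem} asks whether the condition on the slices already
implies maximal complexity. It goes back to \cite[Probl\`eme II]{DH} and is
parallel to the boundary Morera theorems for functions \cite{Stout,GS}. Dinh
solved it in $\C^n$, where a curve bounds exactly when its moments vanish
\cite[Th\'eor\`eme 4]{Dinh2}. Related results for real analytic families of
discs in $\C^n$ are due to Agranovsky \cite{Ag}. In $\CP^n$ there is no such
linear test, and the answer is negative. Henkin noticed that the slices of the
unit sphere of $\C\times\R^2\subset\CP^3$ bound, although this sphere is not
maximally complex \cite[Exemple 4]{Dinh2}. The strongest positive results we
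know are those of Dinh \cite[Th\'eor\`eme 5]{Dinh2}, \cite{Dinh3}. They need
only a real hypersurface of planes, but they assume that the slices contain no
real analytic arc. They therefore say nothing about real analytic manifolds,
and leave open which manifolds behave like Henkin's sphere.

\bigskip
We determine all of them. Our main result, Theorem 3, is the following.
\emph{The generic slices of a compact oriented $C^2$ manifold
$\Gamma\subset\CP^n$ bound if and only if $\Gamma$ is the disjoint union of
the boundary of a holomorphic $p$-chain, of finitely many ellipsoids lying in
real affine subspaces of dimension $2p$, and of finitely many linear copies of
$\RP^{2p-1}$.} Thus a connected counterexample is automatically algebraic, of
degree at most $2$. It follows that Morera's theorem holds without exception
in any projective variety containing no line (Corollary 2). If the planes are
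replaced by intersections of hypersurfaces of degree at least $2$, then
maximal complexity follows as soon as the slices bound in a small open set
(Corollary 1). No compactness is needed for this.

Here is the idea of the proof, for $p=2$ and near a point where $\Gamma$ is
totally real. Dinh differentiated the moment conditions with respect to the
plane, using the Darboux equation as in \cite{Henkin}, and found that conjugate
coordinates extend meromorphically from the slices \cite{Dinh2}. We give a
local version of his computation. The extensions turn out to be CR functions
on a pseudoconcave manifold. Hence they depend analytically on the plane, and
$\Gamma$ itself is real analytic on a dense open set.

We then move the plane towards a tangent position. If the contact is a saddle,
the slice looks like a hyperbola, and the orientations induced by $\Gamma$ on
its two branches are incompatible with any holomorphic chain. The same
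mechanism is familiar for complex orientations of real algebraic curves
\cite{Rokhlin}. So there are no saddles. This forces the second fundamental
form to point in a single direction, up to a projective correction, and the
Codazzi equations place $\Gamma$ in a real projective space of dimension $2p$.
There the slices are real plane curves which bound, so they are algebraic by
reflection. Finally, the small oval born at an elliptic contact must disconnect
its complexification. The tangent plane sections are therefore reducible, and
an argument in the spirit of the Kronecker--Castelnuovo theorem produces a
quadric. Ruled manifolds need a separate treatment, based on the completeness
argument of Chern--Lashof and Hartman--Nirenberg \cite{CL,HN}.

\section{The holomorphic extension problem}
Write $(t,y)\in\C\times\C^{p-1}$. For $\nu=(\zeta,\eta)\in\C^{2p-2}$ let
$\C_\nu$ be the line $y=\zeta+\eta t$, parametrized by $t$. Let
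$M=\{\rho=0\}$ be a real hypersurface of class $C^2$, cut transversally by
$\C_{\nu_0}$ at a point $x_0$. Take a small disc $\Delta$ around $t(x_0)$ and a
small neighbourhood $\mathcal V$ of $\nu_0$; we shall shrink both freely. For
$\nu\in\mathcal V$, the set $M\cap\C_\nu$ is an arc $l_\nu$ which divides
$\Delta$ into two parts $\Delta^\pm_\nu$, according to the sign of $\rho$. Let
$f$ be a $C^2$ map from a neighbourhood of $x_0$ to $\C^m$.

\begin{definition}
The map $f$ \emph{extends on one side} if for each $\nu\in\mathcal V$ there is
a holomorphic map $U(\cdot,\nu)$ on $\Delta^+_\nu$, bounded independently of
$\nu$, which is continuous up to $l_\nu$ and equal there to
$f(t,\zeta+\eta t)$.
\end{definition}

\begin{theorem}
Suppose that $f$ extends on one side and does not satisfy the tangential
Cauchy--Riemann equations at $x_0$. Then $M$ is real analytic near $x_0$.
\end{theorem}

\begin{remark}
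If $M$ and $f$ are real analytic, then $f$ always extends on one side. So the
conclusion cannot be improved.
\end{remark}

The first lemma is a case of the extension theorem for pseudoconcave CR
manifolds \cite{BP}. The discs can be written down explicitly.

\begin{lemma}\label{CR}
Let $U(t,\nu)$ be continuous on an open set and holomorphic in $t$. If
\begin{equation}\label{darboux}
\frac{\partial U}{\partial\eta_j}=t\,\frac{\partial U}{\partial\zeta_j}
\qquad(1\leq j\leq p-1)
\end{equation}
in the sense of distributions, then $U$ is real analytic.
\end{lemma}
\begin{proof}
The map $(t,\nu)\mapsto(t,y,\lambda,\mu)=(t,\zeta+\eta t,\bar\eta,\bar\zeta)$
is a real analytic embedding onto the generic submanifold
$Q=\{y-\bar\mu=\bar\lambda t\}$ of $\C^{3p-2}$. The fields
$\partial/\partial\bar t$ and
$\partial/\partial\eta_j-t\,\partial/\partial\zeta_j$ span its CR bundle, so
$U$ is a CR function. By the Baouendi--Treves theorem \cite{BT}, near each
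point of $Q$ it is a uniform limit of holomorphic polynomials. For
$(t,y,\lambda,\mu)$ close to this point, write
$y-\bar\mu-\bar\lambda t=a\bar b$ with small $a\in\C$ and $b\in\C^{p-1}$. The
disc
\[
\omega\longmapsto(t+a\omega,\ y+a\bar\lambda\omega,\ \lambda+b\omega,\
\mu-b\bar t\omega),\qquad|\omega|\leq1,
\]
has centre $(t,y,\lambda,\mu)$ and boundary in $Q$. By the maximum principle
the polynomials converge in a full neighbourhood of the point.
\end{proof}

Put $L=\partial/\partial\bar t+\sum\bar\eta_j\,\partial/\partial\bar y_j$. By
transversality, $L\rho\neq0$.

\begin{proposition}\label{boundary}
Suppose that $f$ extends on one side. Then $U$ is continuous in $(t,\nu)$ up
to $\{\rho=0\}$, and its extension by zero satisfies \eqref{darboux} on
$\Delta\times\mathcal V$. In particular $U$ is real analytic where $\rho>0$.
The derivatives $A_j=\partial U/\partial\bar\eta_j$ and
$B_j=\partial U/\partial\bar\zeta_j$ are holomorphic in $t$ and extend
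continuously to $\{\rho=0\}$, where
\begin{equation}\label{AB}
A_j=\bar t\,B_j,\qquad
B_j=\frac{\partial f}{\partial\bar y_j}
-\frac{\partial\rho}{\partial\bar y_j}\,\frac{Lf}{L\rho}.
\end{equation}
The $B_j$ all vanish at a point of $M$ if and only if $f$ is CR at that point.
\end{proposition}
\begin{proof}
By Kellogg's estimate for harmonic functions \cite[\S8.11]{GT}, the maps
$U(\cdot,\nu)$ are bounded in $C^{1,1/2}$ up to $l_\nu$, uniformly in $\nu$.
Since they are determined by their boundary values, $U$ is jointly continuous.

Use the variables $(t,y,\eta)$ in place of $(t,\zeta,\eta)$. Then
$\partial/\partial\bar t$ becomes $L$, and
$\partial/\partial\eta_j-t\,\partial/\partial\zeta_j$ becomes the field
$D_j=\partial/\partial\eta_j$, which commutes with $L$. Let $\chi(t,y)$ be the
characteristic function of $\{\rho>0\}$. Cauchy's formula on each line gives
$L(\chi U)=f\,L\chi$. The right side is a measure in $(t,y)$ which depends
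antiholomorphically on $\eta$. Hence $L\,D_j(\chi U)=0$. So the distribution
$D_j(\chi U)$ is holomorphic in $t$ on $\Delta\times\mathcal V$. It vanishes
where $\rho<0$, hence everywhere. This proves \eqref{darboux}, and
Lemma~\ref{CR} applies.

On each line $U-f$ vanishes along $l_\nu$, so its differential there is a
multiple of $d\rho$. Since $LU=0$, we obtain
\[
U=f+\rho\,b+O(\rho^{3/2}),\qquad b=-Lf/L\rho .
\]
For fixed $(t,y)$, both $U$ and $b$ are antiholomorphic in $\eta$. The
derivative of $U$ in $\bar\eta_j$ at fixed $(t,y)$ is $A_j-\bar tB_j$. Cauchy's
inequalities therefore give
\begin{equation}\label{expansion}
A_j-\bar tB_j=\rho\,\beta_j+O(\rho^{3/2}),\qquad
\beta_j=\partial b/\partial\bar\eta_j .
\end{equation}
Now fix $\nu$ and $t_1\in\Delta_\nu^+$. Integrate \eqref{expansion} against
$dt/(2\pi i\,\delta^2)$ over a circle of centre $t_1$ and radius $\delta$
comparable to $\rho$, contained in $\Delta^+_\nu$. The left side gives
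$-B_j(t_1)$. As $\beta_j$ is $C^1$, the right side gives $\beta_jL\rho+o(1)$ by
Stokes' formula, uniformly as $\rho\to0$. Thus $B_j$ tends to $-\beta_jL\rho$,
which is the expression in \eqref{AB}, and $A_j-\bar tB_j$ tends to $0$. The
$p-1$ vector fields applied to $f$ in \eqref{AB} form a basis of $T^{0,1}M$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Some component $B$ of some $B_j$ does not vanish at $x_0$. Let $A$ be the same
component of $A_j$. Then $\tau=A/B$ is a one-sided extension of the function
$\bar t$, and is uniformly $C^{1,1/2}$ up to $l_\nu$. The antiholomorphic map
$\sigma=\bar\tau$ fixes $l_\nu$ pointwise, so its differential along $l_\nu$
is the reflection in the tangent line. Hence $\sigma$ maps a one-sided
neighbourhood of $l_\nu$, of uniform size, diffeomorphically onto a
neighbourhood on the other side. There $\overline{\sigma^{-1}}$ is a
holomorphic extension of $\bar t$.

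The two extensions glue to a continuous function $\tau(t,\nu)$ on
$\Delta\times\mathcal V$, holomorphic in $t$. By Proposition~\ref{boundary},
applied on both sides, it satisfies \eqref{darboux}. So it is real analytic.
For $\eta=\eta_0$, the function $\tau-\bar t$ is a real analytic function of
$(t,y)$ which vanishes on $M$, and $L(\tau-\bar t)=-1$. Its real or imaginary
part is a defining function of $M$.
\end{proof}

\section{The local boundary problem}
Let $\Omega\subset\CP^n$ be open, and let $\Gamma$ be an oriented $C^2$
submanifold of dimension $2p-1$, closed in $\Omega$. Denote by $\Gamma^*$ the
open set of points where $\Gamma$ is not maximally complex. From now on,
a \emph{generic} plane is one outside a meagre subset of the Grassmannian. By
Sard's theorem a generic plane is transverse to $\Gamma$.

\begin{definition}
The manifold $\Gamma$ has the \emph{Morera property in $\Omega$} if its
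generic slice bounds a holomorphic $1$-chain in $\Omega$.
\end{definition}

This property passes to open subsets of $\Omega$. Let $Z$ be a local lift of
$\Gamma$ to $\C^{n+1}\setminus\{0\}$. At $x\in\Gamma$, the tangent space of
the cone over $\Gamma$ is $\hT=\C Z+dZ(T_x\Gamma)$. Let $N$ be the real vector
space $\C^{n+1}/\hT$. For $v\in T_x\Gamma$ define elements of $N$ by
\[
Jv=i\,\partial_vZ,\qquad \II(v)=\partial_v\partial_vZ .
\]
For the lift given by an affine chart, $N$ is the normal space, $\II$ is the
second fundamental form, and $Jv$ is the normal component of $iv$. A change of
lift adds to $\II(v)$ a multiple of $Jv$. The kernel $H$ of $J$ is the complex
tangent space. Thus $J$ has odd rank, and this rank is at least $3$ exactly on
$\Gamma^*$.

\begin{theorem}
Suppose that $\Gamma$ has the Morera property in $\Omega$. Then the set
$\Gamma^\omega$ of points of $\Gamma^*$ near which $\Gamma$ is real analytic
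is dense in $\Gamma^*$. At every point of $\Gamma^\omega$,
\begin{equation}\label{normalform}
\II(v)=q(v)\,e+2a(v)\,Jv,
\end{equation}
where $e\in N$, $a$ is a linear form and $q\geq0$ is a quadratic form.
\end{theorem}

\begin{remark}
Since $J$ has rank at least $3$, the form $a$ and the product $qe$ are unique.
\end{remark}

We recall some known facts. Let $\gamma$ be an oriented $C^2$ curve, closed in
$\Omega$. Let $S$ be an irreducible analytic curve in $\Omega\setminus\gamma$,
of locally finite area in $\Omega$. Then $d[S]$ is a combination of the
components of $\gamma$ with constant coefficients \cite[4.1.31]{Federer}. We
say that $S$ is \emph{attached} to the components whose coefficient is not
zero. Where $d[S]=0$, the closure of $S$ is analytic \cite{King}. If $S$ is
attached to a component, every arc of this component has a point near which
$S$ contains a \emph{half-disc}, that is, a complex curve which is a $C^1$
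submanifold with boundary $\gamma$ \cite[Theorem 4.7]{HL},
\cite[\S19]{Chirka}. By boundary uniqueness, $S$ then lies in every analytic
subset of $\Omega$ containing such an arc. If $\gamma=dT$, each component of
$\gamma$ has some component of $T$ attached to it.

We also use the following remark.
\begin{itemize}
\item[(L)] If $Q$ is a real subspace of dimension $2m$ in a complex vector
space, some complex linear map to $\C^m$ is bijective on $Q$.
\end{itemize}
Indeed, a real linear map on $Q$ which is complex linear on $Q\cap iQ$ has a
complex linear extension.

\begin{lemma}\label{jump}
Let $\gamma=dT$, and let $C\subset\Omega$ be a locally closed smooth complex
curve such that $C\cap\gamma$ is open in $\gamma$. The multiplicity of $T$
along $C$ is locally constant on $C\setminus\gamma$, and increases by $1$ when
one crosses $\gamma$ from right to left.
\end{lemma}
\begin{proof}
The multiplicity at a point is the coefficient of the component of $T$ which
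contains the germ of $C$, or $0$ if there is none. It is clearly locally
constant. Near a point of $C\cap\gamma$, let $C^+$ and $C^-$ be the left and
right halves of $C$, with multiplicities $m^\pm$. The chain
$T-m^+[C^+]-m^-[C^-]$ has no component in $C$, hence none attached to $\gamma$.
So its boundary $(1-m^++m^-)[\gamma]$ is zero.
\end{proof}

Fix an affine chart $\C^n$ whose hyperplane at infinity meets $\Gamma$ in a
nowhere dense set. Consider linear coordinates
$(t,y,u)\in\C\times\C^{p-1}\times\C^{n-p}$, and call them \emph{rational} if
their coefficients lie in $\mathbb Q[i]$. Suppose that the plane
$P=\{y=\zeta+\eta t+\kappa u\}$ is transverse to $\Gamma$ at $x$, and that
$dt\neq0$ on the slice at $x$. Replace $y$ by $y-\kappa u$. Then near $x$ the
manifold $\Gamma$ is a graph $u=f(t,y)$ over a hypersurface $M\subset\C^p$, and
the slices with the same $\kappa$ lie over the arcs $M\cap\C_\nu$. The set
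$\Gamma^*$ corresponds to the points where $f$ is not CR. A half-disc along
the slice is the graph of a one-sided holomorphic extension of $u$, viewed as
a function of $t$.

\begin{lemma}\label{generic}
{\rm(a)} If $F\subset\Gamma$ is closed and nowhere dense, a generic slice has
no arc in $F$.

{\rm(b)} A generic plane $P$ has the following property in all rational
coordinates. If $u$ has a one-sided extension from an arc of $\Gamma\cap P$,
then so it has for all planes near $P$, with a uniform bound, on a slightly
smaller one-sided neighbourhood. If this extension can be continued along a
path of the $t$-plane to a one-sided extension from a second arc, this
continuation also persists, with a uniform bound.
\end{lemma}
\begin{proof}
Near a point $x$ as above, the slices by nearby planes project onto graphs
over a fixed interval of the real or imaginary $t$-axis. Countably many such
local descriptions cover all cases. In each of them, the arcs corresponding to
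an open set of planes sweep out an open subset of $\Gamma$. So the planes whose
arc lies in $F$ form a closed set without interior. This gives (a).

For (b), specify in addition a side, a rational width for a strip along the
graph, and an integer bound. For the last assertion, specify two such sets of
data and a finite chain of rational discs. By Montel's theorem and Kellogg's
estimate, the planes for which the extensions exist with given data form a
closed set. It suffices to take $P$ outside the frontiers of these countably
many closed sets.
\end{proof}

By a \emph{relation} we mean either a real algebraic equation on $\CP^n$ or,
when $\Omega\subset\C^n$, an equation $r(z,\bar z)=0$ in which $r(z,w)$ is a
polynomial in $w$ with coefficients holomorphic on $\Omega$.

\begin{lemma}\label{schwarz}
For generic $P$ the following holds. Let $S$ be attached to two components
$\gamma_1,\gamma_2$ of $\Gamma\cap P$, possibly equal. Suppose that a relation
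holds on an arc $l_1\subset\gamma_1\cap\Gamma^*$. Then it holds on $\gamma_2$,
and $\gamma_2\subset\overline{\Gamma^*}$.
\end{lemma}
\begin{proof}
Let $l_2$ be any arc of $\gamma_2$. It suffices to find in $l_2$ a point of
$\Gamma^*$ where the relation $r(z,\bar z)=0$ holds. Choose half-discs in
$S\cap\C^n$ at points of $l_1$ and $l_2$. Choose $n$ rational coordinate
systems adapted to $P$ at both points, whose first coordinates
$t_1,\dots,t_n$ are linearly independent. Join the half-discs by a path in the
regular part of $S\cap\C^n$ which avoids the zeros of all the $dt_k$.

Fix $k$ and put $t=t_k$. By Lemma~\ref{generic}, the two half-discs and the
continuation along the path persist for nearby planes. Keeping $\kappa$ fixed,
we obtain a bounded branch $U(t,\nu)$ along the path. It is continuous by
Montel's theorem and uniqueness. By Proposition~\ref{boundary} it satisfies
\eqref{darboux} on the first half-disc. The difference of the two sides of
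\eqref{darboux} is holomorphic in $t$, so the equation holds all along the
path. By Lemma~\ref{CR}, the derivatives $A_j,B_j$ are thus holomorphic
functions along the path. They satisfy \eqref{AB} at both ends.

As $l_1\subset\Gamma^*$, some component $B$ of some $B_j$ is not identically
zero. Its boundary values are then non-zero on dense open subsets of both
boundary arcs, and these points belong to $\Gamma^*$. The corresponding
quotient $\tau_k=A/B$ is meromorphic along the path and has boundary value
$\bar t_k$ at these points.

In the coordinates $z=(t_1,\dots,t_n)$, the meromorphic function
$r(z,\tau_1,\dots,\tau_n)$ vanishes on a subarc of $l_1$. Hence it vanishes
along the path, and on a subarc of $l_2\cap\Gamma^*$.
\end{proof}

\begin{proposition}\label{unique}
Suppose that $\Gamma$ has the Morera property in $\Omega$.

{\rm(a)} If $\Gamma$ is connected and $\Gamma^*\neq\emptyset$, then $\Gamma^*$
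is dense, and a relation which holds on a non-empty open subset of $\Gamma$
holds on all of $\Gamma$.

{\rm(b)} For a real algebraic set $A$, let $\Gamma_A$ be the union of the
components of $\Gamma$ which meet $\Gamma^*$ and lie in $A$. Then $\Gamma_A$
and $\Gamma\setminus\Gamma_A$ have the Morera property in $\Omega$.
\end{proposition}
\begin{proof}
(a) Let $G$ be the interior of $\Gamma^*\cap\{r=0\}$. We show that
$\overline G$ is open. Taking first $r\equiv0$, this gives both assertions.

Let $l$ be a small transverse arc of a slice, meeting $\overline G$. The
nearby planes whose arcs meet $G$ form an open set, and these arcs accumulate
on $l$. By Lemma~\ref{schwarz} they lie in
$\overline{\Gamma^*}\cap\{r=0\}$ for generic planes of this open set, hence
for all of them. They sweep out an open subset of $\Gamma$, which is therefore
contained in $\overline G$. So $l\subset\overline G$.

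By (L), every $v\in T_x\Gamma\setminus H$ is tangent to a slice which is
transverse at $x$. The parallel slices are the orbits of a $C^1$ vector field
near $x$. Thus $\overline G$ is invariant under $2p-1$ local flows which are
independent at $x$, and so it is open.

(b) Let $\Gamma_j$ be a component meeting $\Gamma^*$. By (a), the set
$\Gamma_j\setminus\Gamma^*$ is nowhere dense, and so is $\Gamma_j\cap A$ unless
$\Gamma_j\subset A$. A generic slice has no arc in these nowhere dense sets.
By Lemma~\ref{schwarz}, a component of the chain which is attached to
$\Gamma_A$ is then not attached to $\Gamma\setminus\Gamma_A$. So the chain
splits into two, with the required boundaries.
\end{proof}

\begin{lemma}\label{saddle}
Suppose that $\Gamma$ has the Morera property, and let $x\in\Gamma^\omega$.
For every $\theta\in N^*$ with $\theta\circ J\neq0$, the form $\theta\circ\II$
is semidefinite on $\ker(\theta\circ J)$.
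\end{lemma}
\begin{proof}
Use affine coordinates centred at $x$, and write $\theta=\re h_1$ with $h_1$
complex linear. Then $K=\ker(\theta\circ J)=T_x\Gamma\cap\ker h_1$ has
dimension $2p-2$ and contains $H$ with codimension at least $2$. If the lemma
fails, $\theta\circ\II$ has signature $(1,1)$ on some $2$-plane $\Pi\subset K$
with $\Pi\cap H=0$. Such a plane is totally real, and $\C\Pi\cap K=\Pi$. By (L)
there are complex linear forms $h_2,\dots,h_{p-1}$ which vanish on $\Pi$ and
map $K/\Pi$ bijectively to $\C^{p-2}$.

Let $h'$ be an affine map close to $h=(h_1,\dots,h_{p-1})$. The equations
$\im h_1'=h_2'=\dots=h'_{p-1}=0$ define a real analytic surface in $\Gamma$
near $x$. On it, $\re h_1'$ has a non-degenerate saddle point. By the analytic
Morse lemma with parameters, the surface has a parametrization $\psi(s_1,s_2)$
with
\[
\re h'_1\circ\psi=s_1s_2-\varepsilon ,
\]
where $\varepsilon\to0$ as $h'\to h$. Since $\Pi$ is totally real, $\psi$
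extends to a holomorphic embedding of a bidisc into $\C^n$. The radius of this
bidisc does not depend on $h'$.

Choose $h'$ so that the plane $\{h'=0\}$ is generic. Then $\varepsilon\neq0$,
and the slice $\gamma$ bounds a chain $T$. After a slight shrinking of the
bidisc, $C=\psi(\{s_1s_2=\varepsilon\})$ is an annulus with coordinate $s_1$
which meets $\gamma$ exactly in its two real segments. Let $m^+$ and $m^-$ be
the multiplicities of $T$ along the upper and lower halves of $C$.

The slice is oriented as a regular level set of $s_1s_2$. So it is oriented by
$\pm(s_1\partial/\partial s_1-s_2\partial/\partial s_2)$, with the same sign
on both branches. Hence the two segments both point away from the origin, or
both point towards it. The upper half lies to the left of one and to the right
of the other. Lemma~\ref{jump} gives $m^+-m^-=1$ and $m^--m^+=1$, which is
absurd.
\end{proof}

\begin{proof}[Proof of Theorem 2]
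Let $G$ be a small neighbourhood of a point $x\in\Gamma^*$, taken as origin.
Let $\re h$ be a conormal at $x$ with $h\neq0$ on $T_x\Gamma$. Put $t=ih$, and
use (L) to choose $y$ bijective on $T_x\Gamma\cap\ker t$. Then $(t,y)$ projects
$G$ onto a hypersurface with conormal $\im t=\re h$ at $x$. Approximate these
coordinates by rational ones, and take a generic plane close to $\{y=0\}$. Its
slice bounds, so there is a half-disc along an arc in $G$. By
Lemma~\ref{generic} and Theorem 1, some non-empty open set $G'\subset G$ lies
in a real analytic hypersurface of $\C^n$ whose conormal is close to $\re h$.

Such conormals $\re h$ span the conormal space. Repeat the argument inside
$G'$, for each element of a basis in turn. We obtain a non-empty open subset
of $G$ which is a transverse intersection of real analytic hypersurfaces. So
$\Gamma^\omega$ is dense in $\Gamma^*$.

It remains to deduce \eqref{normalform} from Lemma~\ref{saddle}. We use the
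following fact: if $\Phi$ is a homogeneous polynomial map, $\Psi$ is linear of
rank at least $2$, and $\Phi\wedge\Psi=0$, then $\Phi$ is a polynomial multiple
of $\Psi$. To see it, choose independent components $\Psi_1,\Psi_2$; the
identity $\Phi_1\Psi_2=\Phi_2\Psi_1$ shows that $\Psi_1$ divides $\Phi_1$. This
fact settles the case where $\II(v)\wedge Jv\equiv0$.

Otherwise $\II(v)\notin\R Jv$ for a dense set of $v$. Let
\[
O=\{\theta\in N^*:\ \theta\circ J\neq0,\text{ and }\theta(Jv)=0,\
\theta(\II(v))>0\text{ for some }v\}.
\]
This is a non-empty open cone, and $O\cap(-O)=\emptyset$ by
Lemma~\ref{saddle}. Consider the pairs $(\theta,\theta')$ for which
$\theta\circ J$ and $\theta'\circ J$ are independent, and the product
$(\theta\circ\II)(\theta'\circ\II)$ is not identically zero on their common
kernel. They form a Zariski open set. It is non-empty: fix $v$ with
$\II(v)\notin\R Jv$ and take general $\theta,\theta'$ vanishing on $Jv$; the
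independence holds because $J$ has rank at least $3$. If such a pair lies in
$O\times O$, some $v$ in the common kernel makes both factors positive. Hence
$\theta+\theta'\in O$.

It follows that $\overline O$ is a convex cone. It misses $-O$, so there is
$e\neq0$ with $\theta(e)\geq0$ on $\overline O$. If $\II(v)\notin\R Jv$, every
$\theta$ with $\theta(Jv)=0$ and $\theta(\II(v))>0$ belongs to $\overline O$.
So $e$ is a non-negative multiple of $\II(v)$ modulo $Jv$. Therefore
$\II(v)\in\R_{>0}\,e+\R Jv$ for a dense set of $v$. Apply the above fact in
$N/\R e$, where $J$ has rank at least $2$. This gives \eqref{normalform}, with
$q\geq0$.
\end{proof}

\begin{corollary}
Let $d\geq2$. Suppose that the intersection of $\Gamma$ with $p-1$ generic
hypersurfaces of degree $d$ bounds a holomorphic $1$-chain in $\Omega$. Then
$\Gamma$ is maximally complex.
\end{corollary}
\begin{proof}
The image of $\Gamma$ under the Veronese embedding has the Morera property in
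a suitable open set. If $\Gamma^*\neq\emptyset$, apply Lemma~\ref{saddle} to
this image at a point $x\in\Gamma^\omega$. Let $h$ be a polynomial of degree at
most $d$ with $h(x)=0$, such that $dh$ is non-zero and purely imaginary on
$T_x\Gamma$. The lemma says that the Hessian of $\re h|_\Gamma$ is semidefinite
on $T_x\Gamma\cap\ker dh$. This space contains a totally real $2$-plane. On
that plane, adding a complex quadratic form to $h$ changes the Hessian
arbitrarily, a contradiction.
\end{proof}

\section{The boundary problem in projective space}
\begin{definition}
A submanifold of dimension $2p-1$ of $\CP^n$ is an \emph{ellipsoid} if, in
some affine chart, it is an ellipsoid in a real affine subspace of dimension
$2p$ which is not complex. It is a \emph{real projective space} if it is the
image of $\RP^{2p-1}$ under a linear embedding $\CP^{2p-1}\to\CP^n$.
\end{definition}

These manifolds are orientable. They are not maximally complex, so they do not
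bound.

\begin{theorem}
Let $\Gamma\subset\CP^n$ be a compact oriented $C^2$ submanifold of dimension
$2p-1\geq3$. The following conditions are equivalent.
\begin{enumerate}
\item A generic slice of $\Gamma$ bounds a holomorphic $1$-chain in $\CP^n$.
\item Every transverse slice of $\Gamma$ bounds a holomorphic $1$-chain in
$\CP^n$.
\item $\Gamma$ is the disjoint union of the boundary of a holomorphic
$p$-chain, possibly empty, and of finitely many ellipsoids and real projective
spaces.
\end{enumerate}
\end{theorem}

\begin{remark}
The theorem fails for immersed manifolds and has no analogue for
non-orientable ones; see Examples 1 and 2. Planes close to tangent planes are
essential to the proof. So the theorem does not contain the results of
\cite{Dinh2,Dinh3} on smaller families of planes.
\end{remark}

Let $R\subset\C^{n+1}$ be a real subspace and $R_0=R\cap iR$. In suitable
complex coordinates $(Z',Z'')$ on $R+iR$, we have
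$R=\C^k\times\R^r\subset\C^k\times\C^r$. Let $\pi$ be the natural map from the
real projective space $\PP(R)$ to $\CP^n$. It is an embedding outside
$\PP(R_0)$, and it restricts to the circle bundle $\PP(R_0)\to\CP^{k-1}$. Its
image is the real algebraic set
\[
A_R=\{\re Z''\wedge\im Z''=0\}\subset\CP^{k+r-1}.
\]

The next lemma adapts the completeness argument of \cite{CL,HN} to cones. We
prove it because we need it in class $C^2$ and in any codimension.

\begin{lemma}\label{complete}
Let $\Lambda\subset\R^m$ be a linear subspace. Let $\mathcal C$ be a closed
$C^2$ submanifold of $\R^m\setminus\Lambda$, invariant under multiplication by
non-zero reals. For a conormal $\theta$ at $Z\in\mathcal C$, let
$h_{Z,\theta}$ be the second fundamental form composed with $\theta$. Suppose
that the rank of $h$ is maximal at $(Z_0,\theta_0)$, and let $L$ be its kernel
there. Then the connected component of $Z_0$ in $L\setminus\Lambda$ lies in
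$\mathcal C$, and $\theta_0$ is conormal along it. If $L\setminus\Lambda$ is
connected, $h_{Z_0,\theta_0}$ has as many positive as negative squares.
\end{lemma}
\begin{proof}
The conormal bundle $\mathcal N$ is a $C^1$ manifold of dimension $m$, closed
in $(\R^m\setminus\Lambda)\times(\R^m)^*$. The kernel of the differential of
$g(Z,\theta)=\theta$ is $\ker h_{Z,\theta}$. So $g$ has constant rank
$m-\dim L$ on the open set $\mathcal N'$ where $h$ has maximal rank.

Near a point of $\mathcal N'$, the image of $g$ is a $C^1$ submanifold $G$. On
$\mathcal N$ we have $\langle\theta,Z\rangle=0$ and
$\langle\theta,dZ\rangle=0$, hence $\langle d\theta,Z\rangle=0$. By dimension,
$\mathcal N$ is therefore locally an open subset of the conormal bundle
$\mathcal N_G$ of $G$. Local $C^1$ sections of $g$ provide frames of
$\mathcal N_G$, so this is a $C^1$ vector bundle. Take the $G$ corresponding to
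$(Z_0,\theta_0)$. The fibre of $\mathcal N_G$ at $\theta_0$ is $L$.

Let $L'$ be the set of $Z\in L\setminus\Lambda$ such that $\mathcal N$ and
$\mathcal N_G$ coincide near $(Z,\theta_0)$. It is open and contains $Z_0$.
Let $Z_1\in L\setminus\Lambda$ be a limit of points of $L'$. Then
$(Z_1,\theta_0)$ lies in both manifolds, and their tangent spaces agree there
by continuity. So this point is in $\mathcal N'$, and near it $\mathcal N$ is
open in some $\mathcal N_{G_1}$. Comparing at a nearby point of $L'$ gives
$G_1=G$ near $\theta_0$. Hence $Z_1\in L'$.

Thus $L'$ contains the component of $Z_0$. Along it $h_{Z,\theta_0}$ has
constant rank, hence constant signature. The last assertion follows from
$h_{-Z,\theta}=-h_{Z,\theta}$.
\end{proof}

\begin{proposition}\label{linear}
Let $\Gamma$ be compact and connected, with $\Gamma^*\neq\emptyset$, and
suppose that it has the Morera property in some neighbourhood. Then either
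$\Gamma$ is a real projective space, or $\Gamma\subset A_R$ with
$\dim R=2p+1$ and $r\geq3$. In the second case the form $q$ has rank at least
$2p-2$ at some point of $\Gamma^\omega$.
\end{proposition}
\begin{proof}
By Theorem 2 and Proposition~\ref{unique}, the set $\Gamma^\omega$ is dense in
$\Gamma$. Apply Lemma~\ref{complete} to the cone over $\Gamma$, with
$\Lambda=0$. The maximal rank is attained on an open set. So it is attained
over $\Gamma^\omega$, at a conormal $\theta$ with $\xi=\theta\circ J\neq0$. In
the parametrization $\lambda Z(x)$ of the cone,
\[
h(\dot\lambda,v)=2\,(\im\dot\lambda)\,\xi(v)+\theta(\II(v)).
\]
The signature of $h$ is that of the semidefinite form
$\theta(e)q|_{\ker\xi}$, increased by $(1,1)$. If $\ker h$ has dimension $1$,
then $q$ is definite on $\ker\xi$. Otherwise Lemma~\ref{complete} shows that
$h$ has signature $(1,1)$. As the rank is maximal, $qe$ then vanishes at every
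point of $\Gamma^\omega$.

We may thus work on a small open subset of $\Gamma^\omega$ where either $q=0$
and $e=0$, or $q$ has rank at least $2p-2$. In the second case $\R e$ is the
solution space of the linear equations $\II(v)\wedge Jv\wedge e=0$. The forms
$q$ and $a$ are then unique solutions of linear equations. So in both cases
$e,q,a$ can be chosen real analytic.

\emph{The structure equations.} Put $D=d-ia$ and $Y_v=D_vZ$. Let $W$ be the
real span of $Z$ and the $Y_v$, so that $\hT=W\oplus\R\,iZ$. Let $E$ be a lift
of $e$ to $\C^{n+1}$, with $E=0$ if $e=0$. By \eqref{normalform} there is a
real bilinear form $c$ such that
\begin{equation}\label{gauss}
D_uY_v\equiv q(u,v)E+c(u,v)\,iZ\pmod W .
\end{equation}
The curvature of $D$ is $iF$, with $F=-da$. Applying it to $Z$ gives
$F(u,v)=c(u,v)-c(v,u)$. For a real linear form $\theta$ vanishing on
$\hT+\R E$, put $\xi=\theta\circ J$ and $\alpha(u)=\theta(D_uE)$. The forms
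$\xi$ so obtained fill a space of dimension at least $2$. Applying the
curvature to $Y_w$ gives
\begin{equation}\label{codazzi}
q(v,w)\alpha(u)-q(u,w)\alpha(v)+c(v,w)\xi(u)-c(u,w)\xi(v)=F(u,v)\,\xi(w).
\end{equation}

\emph{Step 1. The conclusion holds if $\alpha=\lambda\xi$ for all $\theta$,
for some function $\lambda$.} This covers the case $E=0$, with $\lambda=0$.
Replacing $E$ by $E-\lambda\,iZ$, we may assume $\alpha=0$. Given $w$, choose
$\xi\neq0$ with $\xi(w)=0$ and take $v=w$ in \eqref{codazzi}. This gives
$c(w,w)=0$. So $c$ is skew and $F=2c$. Taking $w=u$ now gives
$3c(u,v)\xi(u)=0$. Hence $c=F=0$.

After multiplying $Z$ by a phase, we have $a=0$ and $D=d$. Put $R=W+\R E$. The
derivatives of $Z$ and of the $Y_v$ lie in $R$. Differentiating \eqref{gauss}
gives $q(v,w)\partial_uE-q(u,w)\partial_vE\in R$. As $q$ has rank at least $2$
or $E=0$, the derivatives of $E$ lie in $R$ too. So $R$ is constant, and
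$\Gamma\subset A_R$ by Proposition~\ref{unique}.

On $\Gamma^*$ the space $\hT+i\hT\subset R+iR$ has complex dimension at least
$p+2$. Hence $r\geq3$. If $q\neq0$, then $\dim R=2p+1$ and we are done. If
$q=0$, then $\dim R=2p$. In this case $\Gamma\setminus\CP^{k-1}$ is open and
closed in the connected manifold $A_R\setminus\CP^{k-1}$, so $\Gamma=A_R$. Near
a point of $\CP^{k-1}$, the set $A_R$ is a cone which is not a linear space.
Therefore $k=0$, and $\Gamma$ is a real projective space.

\emph{Step 2. The non-degenerate case.} Suppose that, at some point, $q$ has
rank at least $2$ on $\ker\xi$ for some $\theta$ with $\xi\neq0$. This is an
open condition on the point and on $\theta$. Taking $u,v,w\in\ker\xi$ in
\eqref{codazzi} shows that $\alpha$ vanishes on $\ker\xi$. So
$\alpha\wedge\xi=0$ for an open set of $\theta$, hence for all $\theta$. Since
$\theta\mapsto\xi$ has rank at least $2$, we get $\alpha=\lambda\xi$, and
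Step 1 applies.

\emph{Step 3. The remaining case.} The restriction of a semidefinite form to a
hyperplane loses at most one unit of rank, and loses none unless the
hyperplane contains the kernel. So if Step 2 does not apply, then $p=2$, the
kernel of $q$ is a line $\R v_0$, and all the forms $\xi$ vanish on $v_0$. Thus
$J$ is injective, $W\cap iW=0$, and $Jv_0\in\R e$. We normalize $v_0$ so that
we can take $E=iY_{v_0}$.

Define an endomorphism $C$ of $T\Gamma$ by $D_uY_{v_0}\equiv Y_{Cu}$ modulo
$\C Z$. Then $\alpha=\xi\circ C$, and \eqref{codazzi} becomes
\begin{equation}\label{exceptional}
q(v,w)Cu-q(u,w)Cv+c(v,w)u-c(u,w)v\equiv F(u,v)\,w\pmod{v_0}.
\end{equation}
Taking $w=v_0$ gives $c(\cdot,v_0)=0$. Taking $u=v_0$ and $w=v$ gives
$q(v)Cv_0\equiv2c(v_0,v)v$ for all $v$. Hence $Cv_0\in\R v_0$ and
$c(v_0,\cdot)=0$. So $q,c,F,C$ descend to $T\Gamma/\R v_0$.

In a $q$-orthonormal basis $v_1,v_2$ of this quotient, write
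$Cv_j=\sum_iC_{ij}v_i$. Equation \eqref{exceptional} reads
\[
c_{11}=-C_{22},\quad c_{22}=-C_{11},\quad
c_{21}-C_{12}=F_{12}=C_{21}-c_{12}.
\]
Since $F_{12}=c_{12}-c_{21}$, we get $C_{21}-C_{12}=3F_{12}$. On the other
hand, $D_uY_{v_0}\equiv Y_{Cu}$ modulo $\R Z$. Apply the curvature to $Y_{v_0}$
and take the coefficient of $E$ modulo $\hT$. This gives
$F(u,v)=q(u,Cv)-q(v,Cu)$, that is, $C_{12}-C_{21}=F_{12}$. Hence $F=0$ and $C$
is symmetric. We may assume $D=d$.

If the eigenvalues of $C$ on the quotient are equal everywhere, Step 1
applies. Suppose that they are distinct at a point $x$. We derive a
contradiction. Choose $v_1,v_2$ so that at $x$
\[
C=\operatorname{diag}(\lambda_1,\lambda_2),\qquad
c=\operatorname{diag}(-\lambda_2,-\lambda_1),\qquad\lambda_1\neq\lambda_2 .
\]
The real span of $Z$ and $Y_{v_0}$ is constant along the orbits of $v_0$. So
these orbits are segments of real projective lines. Let $x'$ vary in a real
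analytic surface of $\Gamma$ tangent to $v_1,v_2$ at $x$, and put
\[
\Psi(x',s)=\cos s\;Z(x')+\sin s\;Y_{v_0}(x').
\]
For small $s$, the map $[\Psi]$ parametrizes $\Gamma$ near $x$. All first
derivatives of $\Psi$ lie in $W(x')$. At $x'=x$,
\[
\partial_{v_j}\Psi\equiv(\cos s+\lambda_j\sin s)\,Y_{v_j}\pmod{Z,\ Y_{v_0}}.
\]
Let $s_*\in(0,\pi)$ be the first zero of one of these two coefficients, say
that with $j=1$. For $0\leq s<s_*$, the map $[\Psi]$ is a totally real
immersion near $(x,s)$, and the tangent space of its cone is
$W(x')+\R\,i\Psi$.

We claim that $[\Psi]$ maps a neighbourhood of $(x,s)$ into $\Gamma$ for all
these $s$. The set of such $s$ is open. At a limit point $s_1<s_*$, the point
$[\Psi(x,s_1)]$ belongs to $\Gamma$. The local image $\Gamma'$ of $[\Psi]$ is
totally real and real analytic. So it is defined by equations $\phi(z)=0$,
$\bar z=\psi(z)$ with $\phi,\psi$ holomorphic. These relations hold on open
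subsets of $\Gamma^*$ arbitrarily close to the point.
Proposition~\ref{unique}(a), applied in a small neighbourhood, gives
$\Gamma=\Gamma'$ near the point. This proves the claim.

At $(x,s_*)$ the differential of $[\Psi]$ kills a vector
$\delta=v_1+\beta\,\partial/\partial s$. The space $\hT$ is a $C^1$ function on
$\Gamma$. Letting $s\to s_*$, we see that $W(x')+\R\,i\Psi$ has zero derivative
along $\delta$ at $(x,s_*)$. But there this space equals
$W+\R\,i(Y_{v_0}-\lambda_1Z)$, while by \eqref{gauss} the derivative of its
section $Y_{v_1}$ is $i(Y_{v_0}-\lambda_2Z)$ modulo $W$. Since $W\cap iW=0$,
this contradicts $\lambda_1\neq\lambda_2$.
\end{proof}

\begin{lemma}\label{lift}
In the second case of Proposition~\ref{linear}, $\pi$ maps a compact $C^1$
hypersurface $\Sigma\subset\PP(R)$ diffeomorphically onto $\Gamma$. Either
$\Sigma$ misses $\PP(R_0)$, or $\PP(R_0)$ is a line which meets $\Sigma$ once,
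transversally. Moreover, $\Sigma\setminus\PP(R_0)$ has a real analytic point
with definite second fundamental form.
\end{lemma}
\begin{proof}
Outside $\CP^{k-1}$, the manifold $\Gamma$ lifts uniquely to a $C^2$
hypersurface. Consider a point of $\Gamma\cap\CP^{k-1}$, taken as the origin of
affine coordinates $(z',z'')\in\C^{k-1}\times\C^r$. The tangent space of
$\Gamma$ lies in the cone $\re z''\wedge\im z''=0$. Its projection to $\C^r$
has dimension at least $2p-1-2(k-1)=r\geq3$. A linear space of matrices of rank
at most $1$ has a common image or a common kernel. Applied to the $2\times r$
matrices $(\re z'',\im z'')$, this shows that the projection is
$e^{i\varphi}\R^r$. We may assume $\varphi=0$.

So $\Gamma$ is locally a $C^2$ graph $\im z''=\Phi(z',x)$, with $x=\re z''$ and
$\Phi\wedge x=0$. The component $\Phi_1$ vanishes when $x_1=0$. Hence
$\psi=\Phi_1/x_1$ is $C^1$, and $\Phi=\psi x$. The formula
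\[
[1:z':(1+i\psi)x]=\bigl[(1+i\psi)^{-1}:(1+i\psi)^{-1}z':x\bigr]
\]
extends the lift to a $C^1$ section of $\pi$. This defines $\Sigma$. It also
shows that $\Gamma\cap\CP^{k-1}$ is open in $\CP^{k-1}$. So if this set is not
empty, the bundle $\RP^{2k-1}\to\CP^{k-1}$ has a section, which forces $k=1$.
The intersection with the line $\PP(R_0)$ is transverse because $\pi|_\Sigma$
is an immersion.

Apply Lemma~\ref{complete} to the cone over $\Sigma$ in $R$. Take for
$\Lambda$ the line over the point $\Sigma\cap\PP(R_0)$ if it exists, and
$\Lambda=0$ otherwise. Over $\Gamma^\omega\setminus\CP^{k-1}$, the uniqueness
in \eqref{normalform} shows that $h$ is proportional to $q$ by a non-zero
factor. So $h$ is semidefinite there, and its maximal rank is at least $2$.
Choose $(Z_0,\theta_0)$ of maximal rank over this set. Since the Gauss map is
not locally constant, we can also arrange that $\theta_0$ is not conormal to
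$\Sigma$ at the exceptional point.

Suppose that $\dim L\geq2$. By Lemma~\ref{complete} and semidefiniteness,
$L\setminus\Lambda$ is disconnected. So $\Lambda$ is a line in the plane $L$.
As $\Sigma$ is $C^1$, the form $\theta_0$ is then conormal at the exceptional
point, contrary to our choice. Hence $\dim L=1$, and the second fundamental
form of $\Sigma$ at $[Z_0]$ is definite.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Clearly 2 implies 1. Assume 1. Let $\Gamma_1$ be a component of $\Gamma$ which
meets $\Gamma^*$ and is not a real projective space. It has the Morera
property in the complement of the other components. Let $R$ and $\Sigma$ be
given by Proposition~\ref{linear} and Lemma~\ref{lift}. Let $\Sigma_0$ be a
small connected real analytic piece of $\Sigma\setminus\PP(R_0)$ with definite
second fundamental form. We show in three steps that $\Gamma_1$ is an
ellipsoid.

\emph{Step 1. The piece $\Sigma_0$ is algebraic.} Since $r\geq3$, the
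$3$-dimensional subspaces $K\subset R$ with $K\cap R_0=0$ form a dense open
set. For such a $K$, we have $\C K\cap R=K$, and
$\PP(K\otimes\C)$ embeds in $\CP^n$ as a complex projective $2$-plane. Write
$\widehat P\subset\C^{n+1}$ for the subspace corresponding to a plane $P$. For
$P$ in a dense open set, $K=\widehat P\cap R$ is of this type and
$A_R\cap P=\PP(K)$. By (L) every such $K$ arises, and the map $P\mapsto K$ is
open.

By Proposition~\ref{unique}(b), the generic slice of $\Gamma_{A_R}$ bounds. A
curve $S$ attached to it lies in $\PP(K\otimes\C)$. The conjugation $\sigma$ of
this $2$-plane fixes the slice pointwise and reverses the orientation of
complex curves. So $[S]+[\sigma S]$ is a closed current. By the theorems of
King \cite{King} and Chow, its support is an algebraic curve. Hence, for
generic $P$, each arc of $\Sigma_0\cap\PP(K)$ is algebraic.

By Baire's theorem there is a non-empty open set of $K$ which cut $\Sigma_0$
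transversally along algebraic arcs of bounded degree. Write a piece of
$\Sigma_0$ as a graph $x_{2p}=g(x_1,\dots,x_{2p-1})$. Choose the coordinates so
that all the coordinate $2$-planes in the directions $(x_j,x_{2p})$ through
this piece belong to that open set. Then $g$ is algebraic of bounded degree in
each variable separately. This is expressed by the vanishing of Wronskians, so
it remains true for complex values of the other variables. A holomorphic
function which is algebraic in each variable separately is algebraic
\cite[Chapter IX, \S5]{BM}. So $\Sigma_0$ is Zariski dense in an irreducible
hypersurface $X=\{G=0\}$ of $\PP(R\otimes\C)$, defined over $\R$.

The set $A=\pi(X(\R))\cup\CP^{k-1}$ is real algebraic. Indeed, it is defined in
$A_R$ by the equations $G(\bar Z''_jZ)=0$, $1\leq j\leq r$. By
Proposition~\ref{unique}, $\Gamma_1\subset\Gamma_A$ and the generic slice of
$\Gamma_A$ bounds. Let $\Sigma'$ be the preimage of $\Gamma_A$ in
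$\PP(R)\setminus\PP(R_0)$. It is a closed oriented hypersurface of this open
set, contained in $X(\R)$.

\emph{Step 2. Tangent sections are reducible.} Let $x\in\Sigma_0$ be a smooth
point of $X$, and let $\PP(K_0)$ be a real $2$-plane tangent to $\Sigma_0$ at
$x$. For $K$ near $K_0$, put $C_K=X\cap\PP(K\otimes\C)$. By the Morse lemma,
$C_K$ is given near $x$ by
\[
s_1^2+s_2^2=\varepsilon(K),
\]
in coordinates which are real on $\PP(K)$. Here $\varepsilon(K_0)=0$, and
$\varepsilon$ takes both signs near $K_0$. We claim that the two branches of
$C_{K_0}$ at $x$ lie in different irreducible components.

Suppose not. Join the two branches by a path in their common component. We can
make the path avoid $\PP(R_0)$ and the finitely many points of this component
where $X$ is singular or tangent to the $2$-plane. We can also make it cross
$\PP(K_0)$ only finitely often, and transversally to the real part of the
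curve. For $K$ near $K_0$ with $\varepsilon(K)\neq0$, the path deforms into the
smooth part of $C_K$. Close it up to a loop $\delta_K$ by an arc running once
through the annulus $s_1^2+s_2^2=\varepsilon(K)$.

Orient the spaces $R/K$ continuously. This orients the curves
$\Sigma'\cap\PP(K)$. When $K=\widehat P\cap R$, it gives the orientation of the
slice, up to one global sign. Consider the intersection number of $\delta_K$
with $\Sigma'\cap\PP(K)$ in $C_K$. Near each real point of the path, $\Sigma'$
either coincides with $X(\R)$ or is absent. So these points contribute a number
independent of $K$. The annulus contributes $\pm1$ if $\varepsilon>0$, when it
contains a real oval, and $0$ if $\varepsilon<0$.

But when $K$ comes from a generic plane, Lemma~\ref{jump} identifies the
intersection number, up to sign, with the total variation of a multiplicity
along a closed loop. So it is zero. Such $K$ are dense, so both signs of
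$\varepsilon$ occur. This contradiction proves the claim.

\emph{Step 3. The hypersurface $X$ is a quadric.} The tangent cone of
$X\cap T_xX$ at $x$ is a quadric cone of rank $2p-1\geq3$, which is reduced and
irreducible. So exactly one component $X_x$ of $X\cap T_xX$ passes through $x$.
It has dimension $2p-2$. Consider its projection from $x$ to the space
$\CP^{2p-2}$ of tangent directions.

If this projection were dominant, the preimage of a general line would be
irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{Jou}. Real lines are
Zariski dense, so this would contradict Step 2. Hence $X_x$ is a cone with
vertex $x$, and it equals its tangent cone. In other words, all the asymptotic
lines at $x$ lie in $X$. By Zariski density this holds at a general point of
$X$. A general section of $X$ by a $\CP^3$ is then an irreducible surface of
degree $\deg X$ with two lines through its general point. Such a surface is a
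plane or a quadric. As $X$ is not a hyperplane, $\deg X=2$.

The second fundamental form is definite at $x$. So we may assume that $G$ has
signature $(2p,1)$, and $X(\R)$ is a sphere. It contains the compact
hypersurface $\Sigma$, so $\Sigma=X(\R)$. No line meets a quadric in a single
point transversally. By Lemma~\ref{lift}, $\Sigma$ misses $\PP(R_0)$.

Hence $G$ is definite on $R_0$, and it is positive there since $\dim R_0$ is
even. So $R_0$ lies in a hyperplane $\{\ell=0\}$ of $R$ on which $G$ is
positive definite. As $\ell$ vanishes on $R_0$, it extends to a complex linear
form on $\C^{n+1}$. In the chart $\ell=1$, the manifold $\Gamma_1$ is an
ellipsoid of the real affine space $R\cap\{\ell=1\}$. This space is not complex
because $r\geq3$.

\emph{End of the proof that {\rm1} implies {\rm3}.} Let $\Gamma_0$ be the union
of the maximally complex components. Its generic slice bounds, by
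Proposition~\ref{unique}(b) with $A=\CP^n$. Discarding closed components, we
may take the chain in the plane of the slice. The transverse planes for which
such a chain exists with mass at most $m$ form a relatively closed set. This
follows from Bishop's compactness theorem \cite[\S15--16]{Chirka}, since a
normal $2$-current has no mass on a curve. By Baire's theorem, one of these
sets has non-empty interior. The theorem of Dolbeault and Henkin recalled in
the introduction now shows that $\Gamma_0$ bounds.

\emph{Proof that {\rm3} implies {\rm2}.} A transverse slice of a real
projective space is a real line, which bounds half of its complexification. A
non-empty transverse slice of an ellipsoid is an ellipse in a real affine
$2$-plane. It bounds a disc if this $2$-plane is a complex line, and half of a
complex conic otherwise.

Finally let $\Gamma=dT$, with $T=T^+-T^-$ and $T^\pm$ positive. Each $dT^\pm$
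is a combination of the components of $\Gamma$. For almost every $P$, the slice
$T\cap P$ is a holomorphic $1$-chain with boundary $\Gamma\cap P$
\cite[4.3]{Federer}. Let $P_0$ be transverse, and choose a hyperplane $H_0$
disjoint from $\Gamma\cap P_0$. For $P$ near $P_0$, the Poincar\'e--Lelong
formula expresses the area of $T^\pm\cap P$ as a bounded integral over
$\Gamma\cap P$ plus the intersection number of $T^\pm$ with $P\cap H_0$. This
number does not depend on $P$. So the masses are bounded, and $\Gamma\cap P_0$
bounds by the compactness used above.
\end{proof}

\begin{corollary}
Let $\Gamma$ be as in Theorem 3, and suppose that it lies in a complex
projective variety which contains no line. Then $\Gamma$ bounds a holomorphic
$p$-chain if and only if its generic slice bounds a holomorphic $1$-chain.
\end{corollary}
\begin{proof}
The complex Zariski closure of a real projective space is a linear space. That
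of an ellipsoid is the closure of a non-constant linear projection of a smooth
quadric of dimension at least $3$. Both contain lines.
\end{proof}

In particular the corollary applies to every projective manifold embedded by
the $d$-th power of a very ample line bundle, for $d\geq2$.

\begin{example}
The map $(x_0,x)\mapsto[1-ix_0:x]$ immerses the unit sphere of
$\R\times\R^{2p-1}$ in $\CP^{2p-1}$, with one double point. The image is the
Whitney sphere. It is the image under $\pi$ of a quadric which meets the line
$\PP(R_0)$ twice, for $R=\C\times\R^{2p-1}$. Its non-empty generic slices are
real conics, so they bound. It is not maximally complex. Thus $\Gamma$ must be
embedded in Theorem 3.
\end{example}

\begin{example}
Consider the quadric $x_0^2+x_1^2=x_2^2+x_3^2+x_4^2$ in $\RP^4\subset\CP^4$.
Its non-empty generic slices are real conics, and each of them bounds with
either orientation. It is totally real and has saddle contacts. This agrees
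with Lemma~\ref{saddle}, because the quadric is not orientable.
\end{example}

\end{document}
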